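\documentclass[preprint,amsmath,amssymb,prd]{revtex4}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{The Casimir pressure between unequal metallic coatings out of thermal equilibrium: Exact good-conductor limit and an improved test for the relaxation of free electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the good-conductor limit of the Casimir pressure between two metal-coated plates for arbitrary temperatures, separation, coating thicknesses and ratio of conductivities. In general it is not the mean of two equilibrium pressures, even for optically opaque coatings. Cavity modes weight the two plates by their surface resistances. Eddy currents carry different weights, which we find exactly to all orders of multiple reflection and which are proportional to the sheet resistances for thin coatings. In this limit the separation-dependent pressure at large distances can be made repulsive if and only if one temperature exceeds twice the other. For the gold coatings proposed for the CANNEX test, the limiting temperature-antisymmetric pressure exceeds 11~nPa in magnitude at $4~\mu$m. At $10~\mu$m its gradient is at least 0.6\% of the mean gradient, against a published estimate of less than 0.01\%. Interchanging the two coatings enlarges the difference between the Drude and plasma heating signals by a factor of at least 1.5 to 2.4, depending on separation.
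\end{abstract}

\maketitle

\section{Introduction}

The Lifshitz theory \cite{Lif} expresses the Casimir force through the dielectric response of the interacting bodies. For metals, its thermal part depends strongly on whether the conduction electrons are described by the dissipative Drude model or by the lossless plasma model, and several precise experiments favor the latter \cite{book}. The difference has been traced to low-frequency transverse electric (TE) evanescent waves \cite{TL,Sve}, that is, to the magnetic interaction of thermal eddy currents \cite{Bim07,IH}. The response of metals to these waves remains under experimental study \cite{Dhi}.

Plates at different temperatures offer another probe. For identical plates the pressure is the mean of two equilibrium pressures, up to a constant \cite{Dor}. For dissimilar plates there is also a term $\Delta P_{\rm neq}$ antisymmetric in the temperatures \cite{Ant}. Klimchitskaya, Mostepanenko and Sedmik \cite{KMS} proposed to heat one plate of the CANNEX setup by 10~K. They concluded that $\Delta P_{\rm neq}$ is negligible for thick metallic coatings, in particular for Au layers of 200~nm and $1~\mu$m, and based their predictions on the mean.

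Other work shows that the mean has limitations. Bimonte \cite{Bim15} had found numerically that TE evanescent waves cross a 100~nm Au layer and produce an antisymmetric force at submicron separations. Ingold, Klimchitskaya and Mostepanenko \cite{IKM} computed the antisymmetric term caused by the temperature dependence of the relaxation parameter. The final CANNEX design report \cite{Hag} evaluates $\Delta P_{\rm neq}$ numerically for layered plates. Analytic results include large-distance asymptotics for dielectrics \cite{Ant}, weighted temperatures in an electrostatic model of Brownian conductors \cite{LDP}, and a bound on the separation-independent pressure exerted on a passive reflector \cite{Kho}. To our knowledge, no analytic law has been given that replaces the mean for two unequal metallic coatings.

In this paper we obtain such a law from the full retarded theory, in the limit where both conductivities are large. It contains two independent pairs of weights and reduces to the result of Ref.~\cite{KMS} when all of them equal $1/2$. The first pair expresses the familiar rule that a weakly damped mode is populated in proportion to its loss rates. The second pair belongs to the eddy currents. We solve for it exactly and derive explicit bounds, which show that the Drude heating signal predicted in Ref.~\cite{KMS} needs a correction larger than the experimental sensitivity.

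Section~II states and proves the limiting formula. In Sec.~III we find the eddy-current weights and the behavior at large separations. Section~IV applies the results to CANNEX, and Sec.~V discusses their scope.

\section{The Casimir pressure between two good conductors kept at different temperatures}

\subsection{The limiting formula}

Plate $j=1,2$ has temperature $T_j$ and consists of a metallic coating of thickness $d_j$ on a semi-infinite substrate. All materials are local and nonmagnetic, and the vacuum gap has width $a$. We use SI units and count repulsion as positive. The pressure on the inner faces is \cite{Ant}
\begin{equation}
P=P_0(a)+\sum_j\int_0^\infty d\om\,\Theta(\om,T_j)\,p_j(\om),\qquad
\Theta(\om,T)=\frac{\hbar\om}{e^{\hbar\om/k_BT}-1},
\label{P}
\end{equation}
where $P_0$ is the zero-point Lifshitz pressure and
\begin{equation}
p_1=\frac{1}{4\pi^2\om}\sum_{\rm TE,TM}\left[\int_0^{\om/c}\!\! q^2dq\,
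\frac{(1-|r_1|^2)(1+|r_2|^2)}{|D|^2}
-4\int_0^\infty\!\!\kappa^2d\kappa\,\frac{x\,\im r_1\,\re r_2}{|D|^2}\right].
\label{p}
\end{equation}
Here $r_j$ are the reflection coefficients, $k$ is the lateral wave number, $\kappa^2=k^2-\om^2/c^2$ with $\kappa=-iq$ for propagating waves, $x=e^{-2\kappa a}$, and $D=1-xr_1r_2$. Exchanging the indices gives $p_2$. Equation~(\ref{P}) is equivalent to Eq.~(1) of Ref.~\cite{KMS}, with
\[
\Delta P_{\rm neq}=\frac12\int_0^\infty d\om\,[\Theta(\om,T_1)-\Theta(\om,T_2)]\,(p_1-p_2).
\]
Radiation acting on the outer faces adds only a constant.

We define the good-conductor limit by writing the coating permittivities as
\begin{equation}
\ve_j(\om)=1+\frac{i\sigma_j(\om)}{\eta^2\ve_0\om}
\label{eps}
\end{equation}
and letting $\eta\to0$ with everything else fixed. The thermal integrals are cut off at a frequency $\om_m\gg k_BT_j/\hbar$, which is sent to infinity afterwards. On $[0,\om_m]$ we assume the following.
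\begin{enumerate}
\item The conductivities are continuous, with $\re\sigma_j(\om)>0$, $\im\sigma_j(\om)\geq0$ and a real dc value $\sigma_j\equiv\sigma_j(0)$. This covers the Drude model $\sigma_j(\om)=\sigma_j/(1-i\om/\gamma_j)$. Each conductivity may be taken at the temperature of its own plate, as in Ref.~\cite{IKM}.
\item Each substrate permittivity obeys $\im\ve_s\geq c_1|\ve_s|$ and $c_2\leq|\ve_s|\leq c_3/\om$ with positive constants. This covers a dielectric with any nonzero dc conductivity, however small.
\end{enumerate}

The main result is
\begin{equation}
\lim\,(P-P_0)=\frac{\pi}{a^3}\sum_{n=1}^\infty n^2\!\int_{n\pi c/a}^\infty\!\frac{d\om}{\om}\sum_jw_j(\om)\Theta(\om,T_j)
+C\,(W_1T_1+W_2T_2),
\label{main}
\end{equation}
where $C=\zeta(3)k_B/(8\pi a^3)$. The radiative weights are the relative surface resistances,
\begin{equation}
w_j(\om)=\frac{\re[i\sigma_j(\om)]^{-1/2}}{\re[i\sigma_1(\om)]^{-1/2}+\re[i\sigma_2(\om)]^{-1/2}}.
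\label{w}
\end{equation}
The eddy-current weight $W_1$ is given by
\begin{equation}
CW_1=\frac{k_B}{\pi^2}\int_0^\infty\!\kappa^2x\,d\kappa\int_0^\infty\frac{d\Omega}{\Omega}\,
\frac{(-\im\rho_1)\,\re\rho_2}{|1-x\rho_1\rho_2|^2},
\label{W}
\end{equation}
and $W_2$ follows by exchanging the indices. Here $\rho_j=\rho_j(-i\Omega)$ and
\begin{equation}
\rho_j(s)=\frac{K^2-\kappa^2}{K^2+\kappa^2+2\kappa K\coth Kd_j},\qquad K^2=\kappa^2+\mu_0\sigma_js.
\label{rho}
\end{equation}
The $W_j$ depend only on $\sigma_1/\sigma_2$, $d_1/a$ and $d_2/a$. We show in Sec.~III that they are positive and sum to unity.

\subsection{Proof}

In this subsection $a=c=1$ and $\eta$ is small. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $\eta$, $\om$ and $k$. We call a quantity $u$ \emph{sectorial} if $\im u\gtrsim|u|$. A sum of two sectorial quantities is sectorial, and $|u+v|\asymp|u|+|v|$.

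For either plate let $K=(k^2-\ve\om^2)^{1/2}$ and $K_s=(k^2-\ve_s\om^2)^{1/2}$, both in the fourth quadrant. Put $t=\tanh Kd$, $g=K/\ve$ and $g_s=K_s/\ve_s$. The reflection coefficients are
\begin{equation}
r=\frac{\kappa-m}{\kappa+m},\qquad
m_{\rm TE}=\frac{K_s+Kt}{1+K_st/K},\qquad
\frac{1}{m_{\rm TM}}=\frac{1/g_s+t/g}{1+gt/g_s}.
\label{m}
\end{equation}

\emph{Preliminary estimates.} Both $\ve$ and $\ve_s$ are sectorial, with $|\ve|\asymp1/(\eta^2\om)$ and $|\ve_s/\ve|\lesssim\eta^2$. Hence $\re K\asymp|K|\asymp k+|\ve|^{1/2}\om$, and likewise for $K_s$. It follows that $|t|\asymp\min(1,|K|)$ and $|g/g_s|\lesssim\eta$. The argument of $1/g$ lies between $\arg\ve$ and $(\pi+\arg\ve)/2$, so $1/g$ is sectorial. The same holds for $1/g_s$.

The quantity $t/g=\ve t/K$ is sectorial too. For $\om\geq\eta$ this follows from $t=1+o(1)$. For $\om\leq\eta$ we have $\arg\ve=\pi/2+o(1)$ and $|\arg K|\leq\pi/4+o(1)$. The function
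\[
\frac tK=\frac2d\sum_{n\geq1}\frac{1}{K^2+(n-\frac12)^2\pi^2/d^2}
\]
has positive real part for $|\arg K|\leq\pi/4$. It tends to $d$ at the origin and behaves as $1/K$ at infinity. By compactness $|\arg(t/K)|$ stays a fixed distance below $\pi/2$ in a slightly larger sector, which proves the claim.

For $k\leq\om$, the quantities $-K_s$ and $-Kt=\om^2(t/g)[1+O(\eta^2)]$ are sectorial, and $|K_s/K|\lesssim\eta$. Equation~(\ref{m}) now gives
\begin{align}
&1/m_{\rm TM}\ \text{is sectorial},\quad |m_{\rm TM}|\lesssim|g/t|\lesssim\eta\om(1+k)&&\text{for all }k,
\label{eTM}\\
&1/m_{\rm TE}\ \text{is sectorial},\quad |m_{\rm TE}|\gtrsim|K_s|\gtrsim\om&&\text{for }k\leq\om.
\label{eTE}
\end{align}
We split Eq.~(\ref{p}) into three parts and use $\Theta\leq k_BT$ throughout.

\emph{(a) TM waves with $z\equiv\kappa^2\geq-1$.} Inserting Eq.~(\ref{m}) turns the bracket in Eq.~(\ref{p}) into $\int_{-\om^2}^\infty f\,dz$, where
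\[
f=\frac{(-\im m_1)(|m_2|^2-z)}{|N|^2},\qquad
N=(z+m_1m_2)\frac{\sinh\kappa}{\kappa}+(m_1+m_2)\cosh\kappa .
\]
For $|z|\leq1$, Eq.~(\ref{eTM}) implies $|N|\gtrsim|z|+|m_1|+|m_2|$, so $|f|\lesssim\eta\om/(|z|+\eta\om)$. For $z\geq1$ it implies $|N|\gtrsim\kappa\sinh\kappa$, so $|f|\lesssim\eta\om\kappa/\sinh^2\kappa$. This part of $p_1$ is therefore $O[\eta(1+|\ln\eta\om|)]$, and its frequency integral tends to zero.

\emph{(b) Propagating TE waves, and TM waves with $q\geq1$.} Write $r=\mp(1-b)/(1+b)$, with $b=\kappa/m$ for TE and $b=m/\kappa$ for TM. By Eqs.~(\ref{eTM}) and (\ref{eTE}), $\re b\asymp|b|\lesssim1$, so $1-|r|^2\asymp|b|$. Combining $|D|\geq1-|r_1r_2|$ with $|D|\geq2|\sin q|-2|b_1|-2|b_2|$ gives
\[
|D|\gtrsim|\sin q|+|b_1|+|b_2|.
\]
The first integrand in Eq.~(\ref{p}) is thus $\lesssim q^2|b_1|/(|\sin q|+|b_1|)^2$. For $q\leq1$ this is $\lesssim q$ and tends to zero pointwise, so that range does not contribute.

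For $q\geq1$ we have $\om\geq1$, and $t=1$ up to exponentially small terms. Then $b_j=\vartheta\ve_j^{-1/2}[1+O(\eta^2)]$, where $\vartheta=q/\om$ for TE and $\vartheta=\om/q$ for TM. In particular $|b_j|\asymp\eta$. The $q$ integral is uniformly bounded and concentrates at the points $q=n\pi<\om$. Near such a point the integrand equals
\[
\frac{2(n\pi)^2\,\re b_1}{|b_1+b_2-i(q-n\pi)|^2}\,\bigl[1+O(\eta+|q-n\pi|)\bigr],
\]
with $b_j$ taken at $q=n\pi$. Its integral tends to $2\pi(n\pi)^2w_1$. Summing over both polarizations and applying dominated convergence in $\om$ gives the first term of Eq.~(\ref{main}).

\emph{(c) Evanescent TE waves.} Put $\om=\eta^2\Omega$. At fixed $\Omega$ and $\kappa$ we have $K_s\to\kappa$, $r_j\to-\rho_j(-i\Omega)$ and $\Theta\to k_BT_j$. This gives the second term of Eq.~(\ref{main}), provided there is an integrable majorant.

Let $E(y)$ solve $E''=K^2E$ on $[0,d]$ with $E(0)=1$ and $E'(d)=-K_sE(d)$. Then
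\[
m=-E'(0)=\int_0^d\bigl(|E'|^2+K^2|E|^2\bigr)dy+K_s|E(d)|^2.
\]
Since $\re K^2\geq\kappa^2$, we have $\re m\geq0$. Thus $|r|\leq1$, $|D|\geq1-x$ and
\[
0\leq\im r\leq\min\bigl(1,\ 2|\im m|/\kappa,\ 2\kappa/|m|\bigr).
\]
The function $|E|^2$ is convex and has nonpositive slope at $d$, so $|E|\leq1$. Also $|\im K_s|\leq|\ve_s|^{1/2}\om\lesssim\om^{1/2}$. For $\Omega\leq1$ these facts give $|\im m|\lesssim\Omega^{1/2}$, and hence $\im r\lesssim\Omega^{1/4}\kappa^{-1/2}$.

For $\Omega\geq1$ write $m=K(1-r'e^{-2Kd})/(1+r'e^{-2Kd})$, where $r'=(K-K_s)/(K+K_s)$ and $|r'|\leq1$. Then $|m|\gtrsim|K|\gtrsim\Omega^{1/2}$. Up to a constant, the integrand in the variables $(\kappa,\Omega)$ is therefore bounded by
\[
\frac{\kappa^2x}{(1-x)^2}\,(\kappa^{-1/2}+\kappa)\,\min(\Omega^{-3/4},\Omega^{-3/2}),
\]
which is integrable. This proves Eq.~(\ref{main}).

If $\sigma_1(\om)=\sigma_2(\om)$, the limit of $\Delta P_{\rm neq}$ may also be differentiated in $a$. In parts (a) and (c), and in (b) for $q\leq1$, differentiation multiplies the majorants by $O(1+|\kappa|)$. For $q\geq1$ the difference $|r_1|^2-|r_2|^2$ is exponentially small in $1/\eta$, while $|D|\gtrsim\eta$.

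\section{Analytic results for the eddy-current weights}

\subsection{Solution to all orders of reflection}

Fix $\kappa$ and consider one coating. The poles of Eq.~(\ref{rho}) are the decay modes of its eddy currents. They correspond to $K=i\nu$, where $\nu^2$ is an eigenvalue of the self-adjoint problem $-E''=\nu^2E$ with $E'(0)=\kappa E(0)$ and $E'(d)=-\kappa E(d)$. Thus
\[
\nu_id=(i-1)\pi+2\arctan(\kappa/\nu_i),\qquad i=1,2,\ldots
\]
Expanding $\rho(s)/s$ in partial fractions gives
\begin{equation}
\rho(s)=\sum_i\frac{A_i\,s}{s+\lambda_i},\qquad
\lambda_i=\frac{\kappa^2+\nu_i^2}{\mu_0\sigma},\qquad
A_i=\frac{4\kappa\nu_i^2}{(\kappa^2+\nu_i^2)\,[2\kappa+d(\kappa^2+\nu_i^2)]}.
\label{modes}
\end{equation}
Since $\rho(+\infty)=1$, the $A_i$ of each plate form a probability distribution.

Consider the following random contest between modes.
\begin{itemize}
\item Modes are drawn independently from a given plate with probabilities $A_i$.
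\item In a duel, mode $i$ beats mode $l$ with probability $\lambda_i/(\lambda_i+\lambda_l)$. This is Barker's selection rule \cite{Bar}.
\item Round 1 is a duel between one mode drawn from each plate.
\item In each later round, the previous winner meets a fresh draw from its own plate. The survivor then meets a fresh draw from the other plate.
\end{itemize}
Let $Q_j^{(n)}(\kappa)$ be the probability that the winner of round $n$ belongs to plate $j$. It does not depend on $a$. We claim that
\begin{equation}
W_j=\frac{4a^3}{\zeta(3)}\sum_{n=1}^\infty\int_0^\infty\kappa^2e^{-2n\kappa a}\,Q_j^{(n)}(\kappa)\,d\kappa .
\label{chain}
\end{equation}

To prove this, we represent Eq.~(\ref{W}) by inductively coupled noisy circuits. This picture was used at equilibrium in Ref.~\cite{Bim07}, and the covariance equation below is standard for such circuits \cite{Lan}. First keep finitely many modes and renormalize the $A_i$ in each plate. Let $i$ run over the modes of both plates, and let $T_i$ be the temperature of the plate containing $i$. Consider
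\begin{equation}
(1+\sqrt x\,V)\dot I=-\Lambda I+\xi,\qquad
\langle\xi_i(t)\xi_l(0)\rangle=2\lambda_iT_i\,\delta_{il}\,\delta(t).
\label{lang}
\end{equation}
Here $\Lambda=\mathrm{diag}(\lambda_i)$, and $V_{il}=\sqrt{A_iA_l}$ for modes in different plates and zero otherwise. The matrix $M=1+\sqrt x\,V$ is positive definite, so there is a unique stationary state. We compute $\langle J_1J_2\rangle$ in two ways, where $J_j=\sum_{i\in j}\sqrt{A_i}\,I_i$.

In the frequency domain, $J_1+\sqrt x\rho_1J_2=e_1$ and $J_2+\sqrt x\rho_2J_1=e_2$. The noises $e_j=\sum_{i\in j}\sqrt{A_i}\,\xi_i/(\lambda_i-i\Omega)$ are independent, with spectral densities $2T_j(-\im\rho_j)/\Omega$. Hence
\begin{equation}
-\frac{\langle J_1J_2\rangle}{\sqrt x}=\frac2\pi\int_0^\infty\frac{d\Omega}{\Omega}\,
\frac{T_1(-\im\rho_1)\re\rho_2+T_2(-\im\rho_2)\re\rho_1}{|1-x\rho_1\rho_2|^2}.
\label{J1}
\end{equation}

On the other hand, the covariance $X_{il}=\langle I_iI_l\rangle$ satisfies $\Lambda XM+MX\Lambda=2\,\mathrm{diag}(\lambda_iT_i)$, or
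\begin{equation}
(\lambda_i+\lambda_l)X_{il}+\sqrt x\,\bigl[\lambda_i(XV)_{il}+\lambda_l(XV)_{li}\bigr]=2\lambda_iT_i\delta_{il}.
\label{lyap}
\end{equation}
For a vector $f$, put $[f]_{il}=(\lambda_if_i+\lambda_lf_l)/(\lambda_i+\lambda_l)$. Define $(\mathsf Sf)_i$ and $(\mathsf Of)_i$ as the sums of $A_l[f]_{il}$ over $l$ in the same plate as $i$ and in the other plate, respectively. These are the transition operators of the two kinds of duel. Finally, let $\sqrt{A_i}\,\tau_i$ be the sum of $X_{il}\sqrt{A_l}$ over $l$ in the same plate as $i$. Equation~(\ref{lyap}) gives, in turn,
\begin{align*}
X_{il}&=-\sqrt{xA_iA_l}\;[\tau]_{il}&&\text{for different plates},\\
X_{il}&=T_i\delta_{il}+x\sqrt{A_iA_l}\;[\mathsf O\tau]_{il}&&\text{for the same plate}.
\end{align*}
The second line implies $\tau=T+x\,\mathsf{SO}\,\tau$. Since $\mathsf{SO}$ is stochastic and $x<1$, iteration converges. The first line then yields
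\begin{equation}
-\frac{\langle J_1J_2\rangle}{\sqrt x}=\sum_{n\geq1}x^{n-1}\sum_{i\in1}A_i\bigl[\mathsf O(\mathsf{SO})^{n-1}T\bigr]_i
=\sum_{n\geq1}x^{n-1}\bigl[Q_1^{(n)}T_1+Q_2^{(n)}T_2\bigr].
\label{J2}
\end{equation}

Now let the number of modes grow. In Eq.~(\ref{J2}) the distributions converge in total variation. In Eq.~(\ref{J1}) the integrand is dominated by a multiple of the integrable function $\sum_j(-\im\rho_j)/\Omega$. Equating the two limits and using Eq.~(\ref{W}) proves Eq.~(\ref{chain}).

It follows that $W_j>0$ and $W_1+W_2=1$. At $T_1=T_2$ we recover the known equilibrium eddy-current repulsion $CT$ \cite{Sve,IH}. Moreover, the gradient of the eddy-current pressure is $-(3C/a)(\widetilde W_1T_1+\widetilde W_2T_2)$, where the weights
\begin{equation}
\widetilde W_j=\frac{8a^4}{3\zeta(3)}\sum_{n=1}^\infty n\int_0^\infty\kappa^3e^{-2n\kappa a}\,Q_j^{(n)}\,d\kappa
\label{Wt}
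\end{equation}
are again positive and sum to unity.

\subsection{Coatings thin compared with the separation}

Let $d=\max(d_1,d_2)\ll a$ at fixed $d_1/d_2$ and $\sigma_1/\sigma_2$. Introduce the relative sheet resistances
\[
u_j=\frac{(\sigma_jd_j)^{-1}}{(\sigma_1d_1)^{-1}+(\sigma_2d_2)^{-1}}.
\]
By Eq.~(\ref{modes}), the slowest mode of plate $j$ has the rate
\[
\frac{2\kappa}{\mu_0\sigma_jd_j}\left[1+\frac{\kappa d_j}{3}+O(\kappa^2d^2)\right].
\]
The other modes are faster by a factor at least of order $1/(\kappa d)$. Their weights are $4\kappa d_j/[(i-1)\pi]^2$ to leading order and add up to $2\kappa d_j/3+O(\kappa^2d^2)$.

In $n$ rounds, $n$ modes are drawn from each plate. If all are slow, the last duel alone decides the outcome. If exactly one is fast, it wins with probability $1-O(n\kappa d)$. Two or more fast draws have probability $O(n^2\kappa^2d^2)$. Therefore
\[
Q_1^{(n)}=u_1+\frac{\kappa}{3}u_1u_2(d_1-d_2)+\frac{2n\kappa}{3}(u_2d_1-u_1d_2)+O(n^2\kappa^2d^2).
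\]
The error estimate holds trivially when $n\kappa d$ is not small, so we may insert this into Eq.~(\ref{chain}). The result is
\begin{equation}
W_1=u_1+\frac{u_2d_1-u_1d_2}{a}+\frac{\zeta(4)}{2\zeta(3)}\,u_1u_2\,\frac{d_1-d_2}{a}+O\!\left(\frac{d^2}{a^2}\right).
\label{thin}
\end{equation}
The eddy currents thus take their temperature mainly from the coating with the larger sheet resistance. The thickness matters here because their penetration depth is at least of order $a$, however small the optical skin depth is.

\subsection{Bounds for arbitrary thicknesses}

Put $\beta=\sigma_1d_1/(\sigma_2d_2)$ and $h=d_2/a$. For all values of the parameters,
\begin{align}
W_1&\geq\frac{1}{\zeta(3)}\sum_{n\geq1}\frac{1}{n^3}
\left[1+\beta+\Bigl(1+\frac{3\beta}{2}\Bigr)\frac hn+\frac{\beta h^2}{n^2}\right]^{-n},
\label{b1}\\
\widetilde W_1&\geq\frac{1}{\zeta(3)}\sum_{n\geq1}\frac{1}{n^3}
\left[1+\beta+\Bigl(\frac43+2\beta\Bigr)\frac hn+\frac{5\beta h^2}{3n^2}\right]^{-n}.
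\label{b2}
\end{align}
Exchanging the plates gives lower bounds on $W_2$ and $\widetilde W_2$, and hence upper bounds on $W_1$ and $\widetilde W_1$.

We first bound the probability for one round. Equation~(\ref{rho}) can be written as
\[
\frac1{\rho_j(s)}=1+\frac{\Gamma_j}{s}+2\kappa\,\frac{K\coth Kd_j-\kappa\coth\kappa d_j}{K^2-\kappa^2},\qquad
\Gamma_j=\frac{4\kappa^2}{\mu_0\sigma_j(1-e^{-2\kappa d_j})}.
\]
The partial fractions of $\coth$ show that the derivative of $K\coth Kd_j$ with respect to $K^2$ lies between $0$ and $d_j/3$. With $L_j=1+2\kappa d_j/3$, we thus have
\[
\frac{s}{L_js+\Gamma_j}\leq\rho_j(s)\leq\frac{s}{s+\Gamma_j}\qquad(s>0).
\]
Setting $s_0=\Gamma_2/L_2$, we obtain
\begin{equation}
Q_1^{(1)}=\sum_{i\in1}A_i\rho_2(\lambda_i)\geq\frac{1}{L_2}\sum_{i\in1}\frac{A_i\lambda_i}{\lambda_i+s_0}
=\frac{1-\rho_1(s_0)}{L_2}\geq\frac{1}{L_2+\Gamma_2/\Gamma_1}.
\label{Q1}
\end{equation}

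Next we show that $Q_1^{(n)}\geq[Q_1^{(1)}]^n$. Let $A_if_i$ be the probability that plate 1 has won every round so far and that the current winner is $i$. After round 1, $f_i=\rho_2(\lambda_i)$, which increases with $\lambda_i$. A duel within the plate replaces $f_i$ by
\[
\bar f_i=\sum_{l\in1}A_l\,(f_i+f_l)\,\frac{\lambda_i}{\lambda_i+\lambda_l}.
\]
This is again increasing and has the same total probability. The duel with plate 2 multiplies it by $\rho_2(\lambda_i)$, which preserves monotonicity. Chebyshev's sum inequality gives $\sum A_i\rho_2(\lambda_i)\bar f_i\geq Q_1^{(1)}\sum A_if_i$, and the claim follows by induction.

Finally, the inequalities $1-e^{-y}\leq y$ and $y/(1-e^{-y})\leq1+y/2+y^2/12$ give
\[
\Gamma_2/\Gamma_1\leq\beta\,(1+\kappa d_2+\kappa^2d_2^2/3).
\]
Apply Jensen's inequality for the convex function $v^{-n}$ to each term of Eqs.~(\ref{chain}) and (\ref{Wt}). In the former, $\langle\kappa\rangle=3/(2na)$ and $\langle\kappa^2\rangle=3/(na)^2$. In the latter, $\langle\kappa\rangle=2/(na)$ and $\langle\kappa^2\rangle=5/(na)^2$. This proves Eqs.~(\ref{b1}) and (\ref{b2}).

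\subsection{Large separations}

Take two Drude metals, for which $P_0\to-\pi^2\hbar c/(240a^4)$ and $w_j(\om)$ is smooth on $[0,\infty)$. We let $a\to\infty$ in Eq.~(\ref{main}), that is, after the good-conductor limit.

Split $w_j(\om)$ into $w_j(0)$ and a remainder. Together with $P_0$, the first part gives a weighted mean of ideal-metal pressures. Each of these equals the blackbody pressure minus $2CT_j$, up to exponentially small terms \cite{book}. The remainder has the form $\pi a^{-3}\sum_n n^2F(n\pi c/a)$, with $F$ smooth on $[0,\infty)$ and rapidly decreasing. The summand and its first derivative vanish at $n=0$, so the Euler--Maclaurin formula gives a constant plus $O(a^{-4})$. With Eq.~(\ref{thin}) we find
\begin{equation}
P=P_\infty-\frac{\zeta(3)k_B}{8\pi a^3}\left[
2\,\frac{\sqrt{\sigma_2}\,T_1+\sqrt{\sigma_1}\,T_2}{\sqrt{\sigma_1}+\sqrt{\sigma_2}}
-\frac{\sigma_2d_2T_1+\sigma_1d_1T_2}{\sigma_1d_1+\sigma_2d_2}\right]+O(a^{-4}),
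\label{far}
\end{equation}
where $P_\infty=(3\pi^2c^3)^{-1}\sum_j\int_0^\infty\om^2w_j(\om)\Theta(\om,T_j)\,d\om$.

The two weighted means in the bracket can be varied independently through $\sigma_1/\sigma_2$ and $d_1/d_2$. For $T_2>T_1$ the bracket therefore takes exactly the values in the interval $(2T_1-T_2,\,2T_2-T_1)$. Coatings that make the $a^{-3}$ term repulsive exist if and only if $T_2>2T_1$.

\section{Consequences for the experimental test}

\subsection{The proposed CANNEX configuration}

In Ref.~\cite{KMS} the sensor has $d_1=200$~nm and $T_1=300$~K. The heated plate has $d_2=1~\mu$m and $T_2=T_1+\Delta T$, with $\Delta T=10$~K. As in that paper, we give both Au layers the same permittivity. Then $w_j=1/2$ and $\beta=1/5$, and Eq.~(\ref{main}) yields
\begin{equation}
\Delta P_{\rm neq}=-\Bigl(W_1-\frac12\Bigr)C\Delta T,\qquad
\Delta P'_{\rm neq}=\Bigl(\widetilde W_1-\frac12\Bigr)\frac{3C\Delta T}{a},
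\label{dP}
\end{equation}
where the prime denotes $\partial/\partial a$. Table~\ref{tab} lists the bounds obtained by adding the first four terms of Eqs.~(\ref{b1}) and (\ref{b2}). For comparison, Eq.~(\ref{thin}) gives $W_1\approx5/6-0.85~\mu{\rm m}/a$, or 0.75 at $10~\mu$m.

\begin{table}[h]
\caption{\label{tab}Bounds in the good-conductor limit for the configuration of Ref.~\cite{KMS}.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$a$ ($\mu$m)&$C\Delta T$ (nPa)&$W_1\geq$&$\widetilde W_1\geq$&$-\Delta P_{\rm neq}$ (nPa) $\geq$&$\Delta P'_{\rm neq}$ (mPa/m) $\geq$\\
\hline
4&103.2&0.615&0.571&11.8&5.4\\
5&52.8&0.644&0.606&7.6&3.3\\
6&30.6&0.665&0.631&5.0&2.0\\
8&12.9&0.693&0.665&2.4&0.79\\
10&6.60&0.711&0.687&1.3&0.37
\end{tabular}
\end{ruledtabular}
\end{table}

The differential sensitivities quoted in Ref.~\cite{KMS} are 2~nPa and 2~mPa/m. The antisymmetric term exceeds the first up to at least $8~\mu$m and the second up to at least $6~\mu$m. At $10~\mu$m the mean Drude gradient is $3C(T_1+T_2)/(2a)$, apart from exponentially small terms, and $\Delta P'_{\rm neq}$ is at least 0.6\% of it. Reference~\cite{KMS} puts this ratio below $10^{-4}$.

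These inequalities are proved for the limit, so we estimate how close real gold is to it. We take $\hbar\om_p=9$~eV and $\hbar\gamma=35$~meV, so that $\delta=c/\om_p=22$~nm.
\begin{itemize}
\item The ratio $\delta/a$ is below 0.006.
\item At the cavity frequencies, $|e^{-2Kd_1}|<10^{-7}$.
\item The slowest eddy-current rates at $\kappa=3/(2a)$ are at most about $10^{11}~{\rm s}^{-1}$. This is below 0.3\% of both $\gamma$ and $k_BT/\hbar$.
\item Finite $\gamma$ replaces $s$ by $s/(1+s/\gamma)$ in Eq.~(\ref{rho}). This multiplies $A_i$ and $\lambda_i$ by $\gamma/(\gamma+\lambda_i)$ and removes a weight of about $2\kappa\delta$, or under 2\%, from each plate.
\end{itemize}
We therefore expect corrections of at most a few percent of $C\Delta T$. This is an estimate and not a proved error bound.

Reference~\cite{IKM} provides a rough independent check. It treats two 20~nm Au films at 300 and 500~K, with $\hbar\gamma=35$ and 58~meV. Here $w_2\approx W_2\approx58/93$, and at $a=2~\mu$m Eq.~(\ref{main}) gives a repulsive $\Delta P_{\rm neq}\approx2.3~\mu$Pa. This is about 4\% of the net pressure of $-54~\mu$Pa on the hot plate. The published computation also gives a repulsive 4\%, although such films are not opaque.

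\subsection{Choice of the coatings}

For coatings of the same metal, the plasma-model prediction of Ref.~\cite{KMS} tends to Eq.~(\ref{main}) with $w_j=1/2$ and without the eddy-current term. Let $P_{\rm diff}$ be the change in pressure when plate 2 is heated by $\Delta T$. The two predictions for it differ by
\begin{equation}
P_{\rm diff}^{\rm Drude}-P_{\rm diff}^{\rm plasma}=W_2\,C\Delta T .
\label{disc}
\end{equation}
The mean of equilibrium pressures corresponds to $W_2=1/2$. Table~\ref{tab} shows instead that $W_2\leq0.385$ at $4~\mu$m and $W_2\leq0.289$ at $10~\mu$m. The proposed arrangement is unfavorable because the heated plate has the lower sheet resistance.

Interchanging the two thicknesses interchanges $W_1$ and $W_2$ and leaves the other terms of Eq.~(\ref{main}) unchanged. It multiplies the difference (\ref{disc}) by at least 1.59 at $4~\mu$m and 2.46 at $10~\mu$m. The factor tends to 5 for $a\gg1~\mu$m.

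No choice of coatings can exceed $C\Delta T$, since $W_2<1$. This bound is sharp: by Eq.~(\ref{b1}) with the plates exchanged, it is approached for $d_2\ll d_1\ll a$. In practice $d_2$ must remain well above $\delta$. The optimum is twice the difference predicted by the mean formula.

\section{Conclusions and discussion}

We have found the good-conductor limit of the nonequilibrium Casimir pressure for unequal metallic coatings, Eq.~(\ref{main}), with the weights given by Eqs.~(\ref{w}) and (\ref{chain}). Unlike the equilibrium limit, it retains the ratio of the conductivities and both thicknesses. Optical opacity of two coatings of the same metal equalizes the radiative weights only, so it does not justify using the mean of equilibrium pressures.

For CANNEX, the large difference between the Drude and plasma predictions for the total pressure, pointed out in Ref.~\cite{KMS}, is almost unaffected. The Drude prediction for the heating signal changes measurably, and the test becomes stronger if the thinner coating is the heated one.

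The derivation assumes local response, infinite plates and a uniform temperature within each plate. It gives no explicit error bound at finite conductivity, and we have not compared it with the computations of Ref.~\cite{Hag}. A comparison with data at the percent level should still use Eq.~(\ref{P}), with the TE evanescent spectrum resolved well below $10^{10}$~rad/s.

Our results do not decide which model describes the fluctuating field. They do supply a further signature: if thermal eddy currents contribute as the Drude model requires, the heating signal must depend on the thickness ratio of two optically opaque gold layers according to Eq.~(\ref{chain}).

\end{document}
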